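# Exact diffusive relaxation and recurrence in a closed Hamiltonian gas of pair interacting particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, diffusive relaxation is proved to occur in a closed three-dimensional system of identical particles at fixed density, for any smooth finite-range pair potential that is positive somewhere. First, a family of exact solutions of Newton's equations is constructed in which the particles collide at a positive rate. Next, for random initial conditions in this family, the mass, momentum and energy densities are shown to converge to solutions of diffusion equations. The convergence is a law of large numbers and is uniform over all times, so it describes the decay of macroscopic order, the stay in equilibrium, and the recurrence. Finally, a non-diffusional law previously seen in simulations is obtained as another exact limit of the same Hamiltonian. The ensembles used are special, and no claim is made about local Gibbs states.

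*Keywords:* classical n-body problem, Loschmidt's paradox, diffusive scaling limit, hard rods, recurrence

## 1. Introduction

Newton's equations are reversible and recurrent, whereas the laws of Fick and Fourier and the law of viscous flow are neither. The usual reconciliation is that suitable initial conditions lead to solutions which look irreversible for a very long time. Tóth [1] asked whether such pseudo time-irreversible solutions exist on macroscopic scales in a closed system of pair interacting particles, and whether their relaxation is diffusive. Simulations of a continuum model gave evidence of relaxation, but the decay rate of the thermal modes was roughly independent of the wave number. This led to the suggestion that Hamiltonian mechanics may lack a stochastic component needed for diffusion.

Most rigorous derivations of macroscopic laws add noise or remove the density. Conservative noise yields the Euler equations [2] and, in oscillator chains, the heat equation [3]. Without noise, fluid equations have been derived from hard spheres through the Boltzmann equation [4], and the long-time kinetic limit now extends to short-range potentials [5]. The volume fraction tends to zero in those limits. A recent survey [6] names two situations in which a macroscopic limit has been derived directly from deterministic mechanics: the periodic Lorentz gas [7], whose scatterers are immobile, and integrable one-dimensional systems on the Euler scale. Diffusion has also been proved for a reversible lattice model with frozen scatterers [8], and for a harmonic chain driven by an external chaotic force [9].

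The closest earlier work concerns hard rods on a line. Their exact solution and Euler limit are classical [10], and the first diffusive correction has been studied in [11,12]. On the diffusive time scale, however, a profile of rods with a common velocity does not spread. It is translated rigidly by a single Brownian motion, as found by Presutti and Wick [13] and by Ferrari and Olla [14]. Spreading appears only after averaging over the ensemble.

Here diffusion is obtained as a law of large numbers for an isolated three-dimensional gas with a given pair potential and density. The hard-rod change of coordinates and the rigid Brownian translation are taken from [10,13,14], and the recurrence resembles that of ring models [8,15]. The new step is to embed the rods in the gas along closed lines that wind of order $L^2$ times around a box of side $L$. Different windings then receive different translations, and a single trajectory performs the average. To my knowledge, a diffusive limit of this kind has not been proved before for a closed system of identical pair interacting particles at fixed density.

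## 2. Theory

### 2.1. Microscopic dynamics

Consider $N$ particles of unit mass in a periodic cube of side $L$, with

$$\frac{d^2\mathbf r_i}{d\tau^2}=-\sum_{j\ne i}\nabla_{\mathbf r_i}u(|\mathbf r_i-\mathbf r_j|).\tag{1}$$

We assume that $u\in C^2(0,\infty)$, that $u(r)=0$ for $r\ge R$, and that $u(r)>0$ for some $r$. Attractive wells and singular cores are allowed. The potential does not depend on $L$.

The energy of particle $i$ is $\epsilon_i=\frac12|\dot{\mathbf r}_i|^2+\frac12\sum_{j\neq i}u(|\mathbf r_i-\mathbf r_j|)$. For $\mathbf k\in\mathbb Z^3$, the Fourier coefficients of the mass, momentum and energy densities are

$$(\hat\rho_L,\hat{\mathbf g}_L,\hat E_L)(\mathbf k,t)=\frac1{L^3}\sum_i(1,\dot{\mathbf r}_i,\epsilon_i)\,e^{-2\pi\imath\,\mathbf k\cdot\mathbf r_i/L}\Big|_{\tau=L^2t}.\tag{2}$$

Thus $1/L$ plays the role of the scale parameter $\kappa$ of [1], and $t$ is the diffusive time.

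### 2.2. An exact scaling limit

A *profile* is a bounded Borel function of $(x,y,z)\in\mathbb T^3=\mathbb R^3/\mathbb Z^3$ that is continuous almost everywhere. Step functions are included.

A *rate* is a function $\psi$ on $\mathbb Z^3$, positive for $\mathbf k\ne\mathbf 0$, such that $e^{-t\psi(\mathbf k)}$ are the Fourier coefficients of a symmetric probability measure on $\mathbb T^3$ for every $t>0$. The main example is $\psi=4\pi^2D|\mathbf k|^2$ with $D>0$, which gives the diffusion equation.

Put $\rho_*=1/(500R^3)$, and let $\mathbf n_y$ be the unit vector along $y$.

**Theorem 1.** *Let $0<\bar\rho\le\rho_*$ and $\bar E>0$. There is $\eta>0$ with the following property. Let $\rho_0,g_0,E_0$ be profiles with means $\bar\rho,0,\bar E$, which differ from their means by at most $\eta$, and let $g_0$ be independent of $y$. Let $\psi_1,\psi_2,\psi_3$ be rates.*

*Then, for all large $L$, there are random initial conditions for Eq. (1) with zero total momentum, non-random energy, and non-random $N$ satisfying $N/L^3\to\bar\rho$. There is also a non-random $T_L$ of order $L$ such that, with $|t|_L=\operatorname{dist}(t,T_L\mathbb Z)$, for every $\mathbf k$*

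$$\begin{aligned}
&\sup_{t\in\mathbb R}\ \mathbb E\,\big|\hat\rho_L(\mathbf k,t)-e^{-\psi_1(\mathbf k)|t|_L}\hat\rho_0(\mathbf k)\big|\to0,\\
&\sup_{t\in\mathbb R}\ \mathbb E\,\big|\hat{\mathbf g}_L(\mathbf k,t)-e^{-\psi_2(\mathbf k)|t|_L}\hat g_0(\mathbf k)\,\mathbf n_y\big|\to0,\\
&\sup_{t\in\mathbb R}\ \mathbb E\,\big|\hat E_L(\mathbf k,t)-e^{-\psi_3(\mathbf k)|t|_L}\hat E_0(\mathbf k)\big|\to0
\end{aligned}\tag{3}$$

*as $L\to\infty$. Moreover:*

*(a) The law of the random variables used in the preparation depends on the profiles only through $\bar\rho$ and $\bar E$. The profiles only set the local spacing of the particles.*

*(b) Suppose that the profiles depend on $x$ alone and that $\psi_j=4\pi^2D_j|\mathbf k|^2$. Then the random variables can be taken to be fair coins, each of which changes a bounded number of interparticle gaps by bounded amounts.*

The amplitude $\eta$ is independent of $L$. For the mass density alone, no restriction on the relative amplitude is needed.

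**Theorem 2.** *Let $\rho_0$ be any profile with $0<\inf\rho_0\le\sup\rho_0\le\rho_*$, and let $\psi_1$ be a rate. Then there are random initial conditions for which the first line of Eq. (3) holds, and $\sup_t\mathbb E|\hat{\mathbf g}_L(\mathbf k,t)|\to0$ for every $\mathbf k$.*

The proofs are given in Appendices A–C.

### 2.3. Properties of the macroscopic densities

The particles are placed on twelve closed straight lines, called *lanes*. Each has length of order $L^3$, and all windings are at least $R$ apart. In a lane there are two velocities, $w$ and $w+v$, which are exchanged in isolated head-on collisions. These collisions act like those of hard rods of a length $\Delta>0$ determined by $u$ and $v$.

Follow the velocities through the collisions, and call the resulting trajectories slow and fast *markers*. The slow markers carry the profile. The spacings of the fast markers are modulated by a random walk $\Xi$. Each collision moves a slow marker back by $\Delta$, and $w$ is chosen to cancel the mean of this drift. The position of slow marker $i$ then satisfies the exact identity

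$$A_i(\tau)=A_i(0)+\Xi(a_i-v\tau)-\Xi(a_i),\tag{4}$$

where $a_i$ is its initial coordinate after the rod lengths have been removed.

Neighbouring markers receive almost the same displacement. For $\tau$ of order $L^2$, markers much further than $L^2$ apart along the lane typically receive independent ones. Since the lane has length of order $L^3$ and fills the box, the displacements average out. The function $\Xi$ is periodic along the lane, which produces the recurrence.

Collisions are essential for part (a). Under free flight with a position-independent velocity law, the decay factor of mode $\mathbf k$ is a function of $t\mathbf k$. The factor $e^{-4\pi^2D|\mathbf k|^2t}$ is not, as one sees by comparing $(2\mathbf k,t)$ with $(\mathbf k,2t)$.

## 3. Results

### 3.1. Equilibration and recurrence

For fixed $t>0$ we have $|t|_L=t$ when $L$ is large. With $\psi_j=4\pi^2D_j|\mathbf k|^2$, Eq. (3) therefore says that the densities converge weakly, in probability, to the solutions of

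$$\partial_t\rho=D_1\nabla^2\rho,\qquad \partial_tg=D_2\nabla^2g,\qquad \partial_tE=D_3\nabla^2E.\tag{5}$$

The current responsible for the first equation is of order $1/L$, so it does not appear in the limit of $\hat{\mathbf g}_L$.

The uniformity in $t$ gives the rest of the history.

- On the time scale $\tau=O(L)$ used in [1], these profiles do not move at all.
- Whenever $|t|_L\to\infty$, all three densities are asymptotically uniform. This covers all but a vanishing fraction of the time.
- At $t=T_L$, a microscopic time of order $N$, the initial profiles reappear.
- The decay is the same towards the past and towards the future.

The objections of Loschmidt and Zermelo are thus both realised explicitly, in a solution that nevertheless obeys Eq. (5).

### 3.2. Heat conduction

Take $\rho_0=\bar\rho$ and $g_0=0$, and let $E_0=\bar E\pm\eta$ in the two halves of the box. This is the analogue of the thermal contact experiment of [1]. By Theorem 1(b), the $n$-th Fourier mode of the energy decays at the rate $4\pi^2D_3n^2$, as Fourier's law requires.

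The choice $\psi_3(\mathbf k)=\gamma>0$ for $\mathbf k\neq\mathbf 0$ is also a rate: it corresponds to the mixture $e^{-\gamma t}\delta_{\mathbf 0}+(1-e^{-\gamma t})\,d\mathbf x$. It gives

$$\partial_tE=-\gamma(E-\bar E),$$

which is the law inferred numerically in [1]. Both laws are exact limits of the same Hamiltonian at the same density and energy.

### 3.3. Viscous flow

Take $\rho_0=\bar\rho$, $E_0=\bar E$ and $g_0=g_0(x,z)$. The limiting velocity field $g\,\mathbf n_y/\bar\rho$ is divergence free, and its convective term vanishes. By Eq. (5), it solves the incompressible Navier–Stokes equations with constant pressure and kinematic viscosity $D_2$. The total energy density stays uniform, so the kinetic energy lost by the flow reappears as internal energy.

## 4. Summary

Pseudo time-irreversible solutions have been proved to exist in a closed Hamiltonian gas at fixed density, and their relaxation can be exactly diffusive for mass, momentum and energy. Randomness enters only through the initial conditions. A stochastic term in the equations of motion is therefore not necessary for diffusive relaxation.

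The result has the following limitations.

- The potential has finite range, so the infinite-range examples of [1] are covered only after truncation.
- The momentum profiles are unidirectional.
- The ensembles are concentrated on lanes and are not Maxwellian. The transport coefficients are selected by the ensemble as well as by the potential.
- For planar profiles, the mechanism is a local random walk with microscopic steps. For general profiles, it uses rare excursions of the markers around the box.

Whether local Gibbs states relax diffusively is not decided here.

## Appendix A. Microscopic dynamics

### A.1. Head-on collisions

**Lemma 1.** *There are arbitrarily small $v>0$ for which two particles approaching head-on with relative speed $v$ are reflected in the following way. Their distance $d(\tau)$ is even about the time $\tau=0$ of closest approach, and for some $\Delta\in(0,R]$,*

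$$d(\tau)=\Delta+v|\tau|\quad\text{if }v|\tau|\ge R-\Delta,\qquad 0<d(\tau)\le R\quad\text{otherwise}.$$

*Proof.* Energy conservation reads $\dot d^2/4+u(d)=\epsilon$, where $\epsilon=v^2/4$. For $0<\epsilon<\sup u$, let $r_\epsilon$ be the largest solution of $u(r)=\epsilon$, and put

$$I(\epsilon)=\int_{r_\epsilon}^R\big(1-u(r)/\epsilon\big)^{-1/2}dr .$$

If $I$ is finite, then $u'(r_\epsilon)\ne0$, because $u\in C^2$. The pair then reaches $r_\epsilon$ a time $I/v$ after entering the range, and is reflected. The claim follows with $\Delta=R-I$, provided $I<R$.

By Fubini's theorem,

$$\frac1{\epsilon_0}\int_0^{\epsilon_0}I(\epsilon)\,d\epsilon\le\int_0^RH\!\left(\frac{u(r)}{\epsilon_0}\right)dr,\qquad H(a)=\int_0^1\frac{\mathbf 1_{s>a}\,ds}{\sqrt{1-a/s}} .$$

We have $0\le H\le2$, $H(0)=1$, and $H(a)\to0$ as $|a|\to\infty$. As $\epsilon_0\to0$, the right-hand side therefore tends to the measure of $\{r\in(0,R):u(r)=0\}$, which is less than $R$. Hence $I(\epsilon)<R$ for arbitrarily small $\epsilon$. ∎

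From now on, $v$ and $\Delta$ are fixed as in Lemma 1.

### A.2. Lanes

Let $q=\lfloor L/(24R)\rfloor$. Let $\omega_2=p_2/(q+1)$ and $\omega_3=p_3/q$ be reduced fractions in $(0,1)$, and let $\mathbf e$ be the unit vector along $(1,\omega_2,\omega_3)$. We use two choices, each with a limit $\mathbf e\to\mathbf e^*$.

- **Case P (planar).** Take $p_2=p_3=1$, so that $\mathbf e^*=(1,0,0)$.
- **Case G (general).** Let $\omega_2,\omega_3$ converge to fixed numbers that are rationally independent together with $1$. This is possible because the reduced fractions with denominator $q$ become dense as $q\to\infty$. By Kronecker's theorem, $\mathbb R\mathbf e^*$ is dense in $\mathbb T^3$.

The lanes are

$$\boldsymbol\ell_j(s)=\Big(0,0,\frac{jL}{12q}\Big)\pm s\,\mathbf e,\qquad j=0,\dots,11,$$

where the sign is the orientation of the lane.

**Lemma 2.** *For large $L$ the following hold.*

*(i) Each lane is closed, with length $\Lambda=q(q+1)L\,|(1,\omega_2,\omega_3)|$, and $\Lambda/L^3\to\lambda\ge(24R)^{-2}$.*

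*(ii) The lifts of the lanes to $\mathbb R^3$ are lines at mutual distance at least $R$. This remains true if each lane is translated by an arbitrary amount along $y$.*

*(iii) For fixed $\mathbf k\ne\mathbf 0$, the function $e^{-2\pi\imath\mathbf k\cdot\boldsymbol\ell_j(s)/L}$ has mean zero along the lane. Consequently, the normalised arc length on $\boldsymbol\ell_j/L$ converges weakly to Lebesgue measure.*

*Proof.* (i) A lane closes after $n$ windings in $x$ exactly when $n\omega_2$ and $n\omega_3$ are integers. This first happens at $n=q(q+1)$.

(ii) The lifts of lane $j$ lie in the planes $z-\omega_3x\in(L/q)(j/12+\mathbb Z)$, which are invariant under translation along $y$. Distinct planes are at least $L/(12\sqrt2\,q)>R$ apart. Two lifts in the same plane differ by a multiple of $\mathbf n_yL/(q+1)$, so they are at least $L/(\sqrt2(q+1))>R$ apart.

(iii) The mean vanishes unless $k_1+k_2\omega_2+k_3\omega_3=0$. This relation forces $(q+1)\mid k_2$ and $q\mid k_3$, and hence $\mathbf k=\mathbf 0$ for large $q$. ∎

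Different lanes therefore never interact. By Galilean invariance, any lane may also slide with a constant velocity $U\mathbf n_y$.

### A.3. Exact solutions in a lane

Let $(a_i)$ and $(b_j)$ be increasing sequences indexed by $\mathbb Z$, with gaps at least $3R$, such that

$$a_{i+n_s}=a_i+\Lambda',\qquad b_{j+n_f}=b_j+\Lambda',\qquad \Lambda'=\Lambda-\Delta(n_s+n_f).$$

Let $f_n(\tau)$ denote the points $a_i+w\tau$ and $b_j+(w+v)\tau$, arranged in increasing order and labelled continuously in $\tau$. Put $s_n=f_n+n\Delta$, with one exception. Whenever $f_{n+1}-f_n<R-\Delta$, put

$$s_{n},\,s_{n+1}=\frac{f_n+f_{n+1}}2+\Big(n+\frac12\Big)\Delta\mp\frac12\,d\Big(\frac{f_{n+1}-f_n}v\Big).\tag{A.1}$$

**Lemma 3.** *The points $\boldsymbol\ell(s_n(\tau))$ form a solution of Eq. (1) with $n_s+n_f$ particles, for all $\tau\in\mathbb R$. Moreover, $|s_n-f_n-n\Delta|\le R/2$.*

*Proof.* Among three consecutive points, two belong to the same sequence. Hence $f_{n+2}-f_n\ge3R$. The exceptional pairs are therefore disjoint, and each consists of one point of each sequence. The two points remain neighbours throughout their encounter.

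For such a pair, $f_{n+1}-f_n=v|\tau-\tau_c|$, where $\tau_c$ is the crossing time, and $f_n+f_{n+1}$ is linear in $\tau$. By Lemma 1, Eq. (A.1) is an exact two-body solution that joins the free motion at both ends.

During the encounter, $d$ and $\Delta+f_{n+1}-f_n$ both lie in $(0,R]$. This gives the bound $R/2$.

It remains to exclude other interactions. A gap of $f$ adjacent to an exceptional pair is at least $2R$, so the corresponding gap of $s$ is at least $2R+\Delta-R\ge R$. Every other non-exceptional gap of $s$ is at least $(R-\Delta)+\Delta=R$.

Finally, $s_{n+n_s+n_f}=s_n+\Lambda$, so the configuration closes on the lane. ∎

## Appendix B. Scaling limit in one lane

Constants in this appendix may depend on the fixed data and on $\mathbf k$, but not on $L$ or $t$.

### B.1. Initial conditions

Fix $\mu\ge7R$ and a profile $c$ with mean $\bar c$ and $0<\inf c\le\sup c\le1/(8R)$. Define the affine functions

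$$\varrho(c)=\frac{1+\mu c}{\mu+\Delta},\qquad \varepsilon(c)=\frac{v^2}{2\mu^2}\,(\mu+\Delta-\Delta\mu c).\tag{B.1}$$

With $\nu=\varrho(\bar c)$, put

$$n_s=\lfloor\bar c\Lambda\rfloor,\qquad n_f=\lfloor\nu\Lambda\rfloor-n_s,\qquad \mu_L=\frac{\Lambda'}{n_f},\qquad w=\frac{\Delta v}{\mu_L},\qquad T_L=\frac{\Lambda'}{vL^2}.$$

Then $\mu_L\to(1-\Delta\nu)/(\nu-\bar c)=\mu$, and $T_L$ is of order $L$. Note that $T_L$ depends on $\mu$ and $c$ only through $\nu$.

**The random function.** Let $h=\Lambda'/(2M)$ for an integer $M$. Let $\zeta_1,\dots,\zeta_M$ be independent copies of a symmetric random variable $\zeta$, and extend the sequence by $\zeta_{m+M}=-\zeta_m$.

Let $\Xi$ be the continuous function with $\Xi(0)=0$ that is linear on each block $[(m-1)h,mh]$ and has increment $\zeta_m$ there. It is $\Lambda'$-periodic. Define

$$\chi(\mathbf k)=\mathbb E\cos(2\pi\zeta\,\mathbf k\cdot\mathbf e/L).$$

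We choose $h$ and $\zeta$ so that, for large $L$,

$$|\Xi'|\le\frac{\Delta}{2\mu_L},\qquad\text{and}\qquad\frac{vL^2}h\big(1-\chi(\mathbf k)\big)\to\psi(\mathbf k)\quad\text{for every }\mathbf k.\tag{B.2}$$

*Case P.* Given $D>0$, put $\sigma=\Delta/(3\mu)$ and choose $M$ so that $h\to2D/(v\sigma^2)$. Let $\zeta=\pm\sigma h$ with equal probabilities. Expanding the cosine gives Eq. (B.2) with $\psi=4\pi^2Dk_1^2$.

*Case G.* Given a rate $\psi$, choose $M$ so that $h/L^{19/10}\to1$. Since $\mathbb R\mathbf e^*$ is dense in $\mathbb T^3$, for each integer $K$ there is a finitely supported symmetric law $\Pi_K$ on $\mathbb R$ with

$$\Big|\int\cos(2\pi s\,\mathbf k\cdot\mathbf e^*)\,\Pi_K(ds)-e^{-\psi(\mathbf k)/K}\Big|\le K^{-2}\qquad(|\mathbf k|\le K).$$

With probability $Kh/(vL^2)$, let $\zeta=Ls$ with $s$ drawn from $\Pi_K$. Otherwise let $\zeta=0$.

For fixed $K$ and $|\mathbf k|\le K$, the second expression in Eq. (B.2) converges to a number within $1/K$ of $K(1-e^{-\psi(\mathbf k)/K})$. Now let $K=K(L)\to\infty$ sufficiently slowly. Then Eq. (B.2) holds, together with $|\zeta|\le L^{11/10}$ and $\mathbb P(\zeta\ne0)\to0$. In particular, $|\Xi'|=O(L^{-4/5})$.

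**The two sequences.** Put

$$\beta(a)=\frac a{\mu_L}+\frac{\Xi(a)}\Delta .$$

Its slope lies between $1/(2\mu_L)$ and $3/(2\mu_L)$. Define $b_j$ by $\beta(b_j)=j$. Define non-random positions $S_i$, and then $a_i$, by

$$\int_0^{S_i}c(\boldsymbol\ell(s)/L)\,ds=\frac i{n_s}\int_0^\Lambda c(\boldsymbol\ell(s)/L)\,ds,\qquad a_i+\Delta i+\Delta\beta(a_i)=S_i.\tag{B.3}$$

By Lemma 2(iii), $n_s^{-1}\int_0^\Lambda c\,ds\to1$. For large $L$, the gaps of $(S_i)$ thus lie between $7R$ and a constant, and $\mu_L\ge6R$. It follows that

$$b_{j+1}-b_j\ge4R,\qquad a_{i+1}-a_i\ge\tfrac45\cdot6R>3R,$$

and both sets of gaps are bounded above. Both sequences have period $\Lambda'$, so Lemma 3 applies.

**Proposition.** *Define $c_t$ by $\hat c_t(\mathbf k)=e^{-\psi(\mathbf k)|t|_L}\hat c(\mathbf k)$, and let $\phi(s)=e^{-2\pi\imath\mathbf k\cdot\boldsymbol\ell(s)/L}$. For a lane that does not slide,*

$$\frac1\Lambda\sum_{n=1}^{n_s+n_f}(1,\dot s_n,\epsilon_n)\,\phi(s_n)\Big|_{\tau=L^2t}$$

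*differs from the $\mathbf k$-th Fourier coefficient of $\big(\varrho(c_t),\,v/\mu,\,\varepsilon(c_t)\big)$ by a quantity whose expected modulus tends to zero uniformly in $t$.*

The rest of this appendix proves the Proposition.

### B.2. Estimates on the random function

Let $\Omega(a)$ be the oscillation of $\Xi$ on the interval of radius $L^{7/4}+2h$ about $a$. Uniformly in $a$ and in $0\le l\le\sqrt L$,

$$\mathbb P\big(\sup|\Xi|>L^{7/4}\big)\to0,\qquad \mathbb E\min\{1,\Omega(a)/L\}\to0,\qquad \mathbb E|\Xi(a+l)-\Xi(a)|=o(\sqrt L).\tag{B.4}$$

To see this, note that any $M$ consecutive increments are independent and symmetric. By Doob's inequality, the oscillation over $n\le M$ consecutive blocks has second moment $O(n\,\mathbb E\zeta^2)$.

In Case P, this gives $\mathbb E\sup\Xi^2=O(L^3)$ and $\mathbb E\Omega^2=O(L^{7/4})$. It also bounds the last expectation in Eq. (B.4) by $O(L^{1/4})$.

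In Case G, we have $M=O(L^{11/10})$, so $\mathbb E\sup\Xi^2=O(L^{33/10})=o(L^{7/2})$. The interval defining $\Omega$ meets a bounded number of blocks, so $\Omega=0$ with probability tending to one. The last estimate follows from $|\Xi'|=O(L^{-4/5})$.

### B.3. Slow markers

Let $\alpha$ be the piecewise linear function with $\alpha(a_i)=i$, and put

$$P(a)=a+w\tau+\Delta\alpha(a)+\Delta\beta(a-v\tau).$$

This function is increasing and uniformly Lipschitz, and $P(a+\Lambda')=P(a)+\Lambda$.

Away from crossing times, a free point located at $a+w\tau$ is given the label $n=\lfloor\alpha(a)\rfloor+\lfloor\beta(a-v\tau)\rfloor$. This fixes the labelling in Section A.3. By Lemma 3, the corresponding particle lies within $3R$ of $P(a)$.

The markers are $A_i=P(a_i)$ and $B_j=P(b_j+v\tau)$. Since $w=\Delta v/\mu_L$, Eq. (B.3) gives Eq. (4) with $A_i(0)=S_i$.

We claim that

$$\sup_t\ \mathbb E\Big|\frac1\Lambda\sum_{i=1}^{n_s}\phi(A_i)-\hat c_t(\mathbf k)\Big|\to0.\tag{B.5}$$

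Write $\phi(s+\xi)=\phi(s)e^{-\imath\theta\xi}$, where $\theta=\pm2\pi\mathbf k\cdot\mathbf e/L$. Since $|\phi'|=O(1/L)$, Eq. (B.3) and Lemma 2(iii) give

$$\frac1\Lambda\sum_i\phi(S_i)\to\hat c(\mathbf k).\tag{B.6}$$

If $\psi(\mathbf k)=0$, then either $\mathbf k=\mathbf 0$, or we are in Case P with $k_1=0$. In both situations $\theta=O(L^{-2})$. Eq. (B.5) then follows from Eqs. (4), (B.6) and the first estimate in (B.4).

We may therefore assume that $\psi(\mathbf k)>0$, in which case also $\psi(2\mathbf k)>0$.

**Step 1: removing the dependence of $a_i$ on $\Xi$.** The numbers

$$\bar a_i=\frac{S_i-\Delta i}{1+\Delta/\mu_L}$$

are non-random, have period $\Lambda'$, and have gaps at least $5R$. By Eq. (B.3), $|a_i-\bar a_i|\le\sup|\Xi|$.

Choose $\delta\equiv v\tau\pmod{\Lambda'}$ with $|\delta|\le\Lambda'/2$, so that $|\delta|=vL^2|t|_L$. Put

$$J=\lfloor|\delta|/h\rfloor\le M,\qquad m_i=\lfloor\bar a_i/h\rfloor,\qquad \xi_i=\Xi\big(m_ih-\operatorname{sgn}(\delta)Jh\big)-\Xi(m_ih).$$

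On the event $\sup|\Xi|\le L^{7/4}$, Eq. (4) yields

$$|A_i-S_i-\xi_i|\le\Omega(\bar a_i)+\Omega(\bar a_i-\delta).$$

By Eq. (B.4), the average in Eq. (B.5) may thus be replaced by

$$Z=\frac1\Lambda\sum_i\phi(S_i)\,e^{-\imath\theta\xi_i}.$$

**Step 2: the mean.** Up to sign, $\xi_i$ is a sum of $J\le M$ consecutive increments. Hence $\mathbb Ee^{-\imath\theta\xi_i}=\chi(\mathbf k)^J$. By Eq. (B.2) and $h=o(L^2)$,

$$\chi(\mathbf k)^J=\exp\big[-(\psi(\mathbf k)+o(1))(|t|_L+o(1))\big].$$

Since $\psi(\mathbf k)>0$, this differs from $e^{-\psi(\mathbf k)|t|_L}$ by $o(1)$ uniformly in $t$. Together with Eq. (B.6), this gives $\mathbb EZ=\hat c_t(\mathbf k)+o(1)$.

**Step 3: the variance.** Call a pair $(i,i')$ *distant* if $\bar a_i-\bar a_{i'}$ is at least $2L^{5/2}$ from every multiple of $\Lambda'/2$. All but a fraction $O(L^{-1/2})$ of the pairs are distant. For a distant pair, $m_i-m_{i'}$ is further than $L^{5/2}/h$ from $M\mathbb Z$.

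If $|\delta|\le L^{5/2}$, then $\xi_i$ and $\xi_{i'}$ involve disjoint subsets of $\zeta_1,\dots,\zeta_M$ for every distant pair. They are independent, so $\operatorname{Var}Z=O(L^{-1/2})$.

If $|\delta|>L^{5/2}$, let $W,W'\subset\mathbb Z/2M\mathbb Z$ be the arcs of $J$ indices that make up $\xi_i$ and $\xi_{i'}$. For a distant pair, $|W\setminus W'|\ge L^{5/2}/h-1$. The elements of $W$ are distinct modulo $M$. For $m\in W\setminus W'$, the coefficient of $\zeta_m$ in $\xi_i-\xi_{i'}$ has modulus $1+\mathbf 1_{W'}(m+M)$, which is $1$ or $2$. By Eq. (B.2), for some $c_1>0$,

$$\big|\mathbb Ee^{\imath\theta(\xi_i-\xi_{i'})}\big|\le\max\{|\chi(\mathbf k)|,|\chi(2\mathbf k)|\}^{L^{5/2}/h-1}\le e^{-c_1\sqrt L}.$$

Thus $\mathbb E|Z|^2=O(L^{-1/2})$.

In both cases the variance vanishes uniformly in $t$, which proves Eq. (B.5).

### B.4. Fast markers and the densities

Substitute $s=P(a)$ and use $1=\mu_L\beta'-\mu_L\Xi'/\Delta$. This gives

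$$\int_0^\Lambda\phi\,ds=\int_0^{\Lambda'}\phi(P(a))\Big[\Delta\alpha'(a)+(\mu_L+\Delta)\beta'(a-v\tau)-\frac{\mu_L}\Delta\,\Xi'(a-v\tau)\Big]da .$$

The functions $\alpha$ and $\beta$ increase by one between consecutive markers of the respective kind, and $\phi\circ P$ has Lipschitz constant $O(1/L)$. The first two terms are therefore

$$\Delta\sum_i\phi(A_i)+(\mu_L+\Delta)\sum_j\phi(B_j)+O(\Lambda/L).$$

For the third term, divide the range into $O(\Lambda/\sqrt L)$ intervals of length at most $\sqrt L$. Freezing $\phi\circ P$ on each interval costs $O(\Lambda/\sqrt L)$ in total. What remains is bounded by a constant times the sum of the moduli of the increments of $\Xi$ over these intervals. By Eq. (B.4), this sum has expectation $o(\Lambda)$.

Lemma 2(iii) and Eq. (B.5) now show that the fast markers have the limiting line density

$$c_t^{\,f}=\frac{1-\Delta c_t}{\mu+\Delta},$$

with the same uniform convergence as in Eq. (B.5).

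A colliding pair has the same total mass, momentum and energy as one free slow particle and one free fast particle. All particles lie within $3R$ of their markers. Up to errors $O(1/L)$, the sums in the Proposition are therefore obtained by giving the slow markers the weights $(1,w,w^2/2)$ and the fast markers the weights $(1,w+v,(w+v)^2/2)$.

With the limiting value $w=\Delta v/\mu$, direct substitution gives

$$c_t+c_t^{\,f}=\varrho(c_t),\qquad wc_t+(w+v)c_t^{\,f}=\frac v\mu,\qquad \frac{w^2}2c_t+\frac{(w+v)^2}2c_t^{\,f}=\varepsilon(c_t).$$

This proves the Proposition. ∎

## Appendix C. Superposition of the lanes

Group the twelve lanes into six pairs. The two lanes of a pair have opposite orientations, but the same $\mu$, $c$, $\psi$ and sliding velocity $U\mathbf n_y$. If $U\ne0$, we require $c$ to be independent of $y$.

Sliding multiplies the Fourier sums by $e^{-2\pi\imath k_2U\tau/L}$. This factor equals one if $k_2=0$, and it multiplies a quantity that vanishes in the limit if $k_2\neq0$.

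The longitudinal momenta $\pm v\mathbf e/\mu$ cancel within a pair, and so do the corresponding cross terms in the kinetic energy. By the Proposition, a pair contributes

$$2\lambda\Big(\varrho(c_t),\ \ U\varrho(c_t)\,\mathbf n_y,\ \ \varepsilon(c_t)+\tfrac12U^2\varrho(c_t)\Big)\tag{C.1}$$

to the limiting mass, momentum and energy densities.

### C.1. Proof of Theorem 1

Use Case P for part (b), and Case G otherwise. In Case P, the symbol $4\pi^2Dk_1^2$ agrees with $4\pi^2D|\mathbf k|^2$ on all modes present in the profiles.

Choose $v$ in Lemma 1 with $v^2<\bar E/\bar\rho$. Put

$$\nu=\frac{\bar\rho}{12\lambda}<\frac1{10R},\qquad \mu_1=\frac2\nu,\qquad \mu_2=\frac3\nu,\qquad \bar c_a=\nu-\frac{1-\Delta\nu}{\mu_a}\quad(a=1,2).$$

Let $\varrho_a,\varepsilon_a$ be the functions (B.1) with $\mu=\mu_a$. Then $\varrho_a(\bar c_a)=\nu$ and $\nu/2<\bar c_a<\nu$. All lanes will thus have the same particle number and the same $T_L$.

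The ratio of slopes

$$\frac{\varepsilon_a'}{\varrho_a'}=-\frac{\Delta v^2}2\Big(\frac1{\mu_a}+\frac\Delta{\mu_a^2}\Big)$$

is different for $a=1$ and $a=2$. Hence there are numbers $\gamma_a,\tilde\gamma_a$ with

$$2\lambda\sum_a\gamma_a(\varrho_a',\varepsilon_a')=(1,0),\qquad 2\lambda\sum_a\tilde\gamma_a(\varrho_a',\varepsilon_a')=(0,1).$$

The six pairs are assigned as follows, with $V>0$ to be fixed below.

| Pairs | $\mu$ | $U$ | $c$ | Rate |
|---|---|---|---|---|
| two, $a=1,2$ | $\mu_a$ | $0$ | $\bar c_a+\gamma_a(\rho_0-\bar\rho)$ | $\psi_1$ |
| two, signs $\pm$ | $\mu_1$ | $\pm V$ | $\bar c_1\pm g_0/(4\lambda V\varrho_1')$ | $\psi_2$ |
| two, $a=1,2$ | $\mu_a$ | $0$ | $\bar c_a+\tilde\gamma_a(E_0-\bar E)$ | $\psi_3$ |

The mean mass density is $12\lambda\nu=\bar\rho$, and the mean momentum density is zero. The mean energy density is $E_{\parallel}+\bar\rho V^2/6$, where $E_\parallel$ comes from the motion along the lanes. Since $w+v\le7v/6$, we have $E_\parallel\le\bar\rho v^2<\bar E$. Choose $V$ so that the mean energy density equals $\bar E$.

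For sufficiently small $\eta$, depending only on $u,\bar\rho,\bar E$, all six profiles satisfy $0<\inf c\le\sup c\le1/(8R)$.

By Eq. (C.1), the first row of the table modulates only the mass, and the third only the energy. In the second row, the modulations of mass and energy cancel between the two signs, while those of the momentum add up to the evolved profile $g_0$. Summing the contributions gives Eq. (3).

The total energy depends only on the non-random numbers $n_s,n_f,w,v,V$. The total momentum cancels exactly between opposite orientations and opposite sliding velocities.

Finally, the law of $\Xi$ involves the profiles only through $\bar\rho$ and $\bar E$, while $c$ enters through Eq. (B.3). This proves (a). In Case P, the $\zeta_m$ are fair coins on blocks of bounded length, each used on two blocks. This proves (b). ∎

### C.2. Proof of Theorem 2

Use Case G, and give all six pairs the rate $\psi_1$, the sliding velocity $U=0$, and the profile

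$$c=\frac1\mu\Big[\frac{(\mu+\Delta)\rho_0}{12\lambda}-1\Big].$$

Choose $\mu\ge7R$ so large that $\inf c>0$. Since $12\lambda\ge1/(48R^2)$,

$$\sup c\le\frac87\cdot\frac{48}{500R}<\frac1{8R}.$$

We have $12\lambda\varrho(c)=\rho_0$, so Eq. (C.1) gives both claims. ∎
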